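\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Da}{\Delta^{\alpha/2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{(#1)}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Sharp well-posedness of density dependent SDEs]{Sharp well-posedness of density dependent SDEs driven by $\alpha$-stable processes}
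\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study density dependent SDEs with bounded measurable drift and additive $\alpha$-stable noise, $\alpha\in(1,2)$. We prove weak uniqueness for every initial law, together with contraction in total variation, when the drift is $1/\alpha$-H\"older continuous in the density variable or, more generally, satisfies an Osgood condition. The exponent $1/\alpha$ is optimal in every dimension $d\ge2$. For $d=1$, any modulus of continuity gives strong uniqueness. For $d\ge2$, strong uniqueness holds for every absolutely continuous initial law if the drift is $1/\alpha$-H\"older in the density and $\beta$-H\"older in space, $\beta>1-\alpha/2$. This does not extend to all initial laws: in high dimension there is a bounded Lipschitz drift for which the equation started from a point has no strong solution.
\end{abstract}

\maketitle

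\section{Introduction}

Let $\alpha\in(1,2)$ and $T>0$, and let $L$ be the rotationally invariant $\alpha$-stable process in $\R^d$ with $\E e^{i\xi\cdot L_t}=e^{-t|\xi|^\alpha}$. This paper concerns uniqueness for the density dependent stochastic differential equation (DDSDE)
\begin{equation}\label{sde}
\mathrm dX_t=b(t,X_t,\rho_t(X_t))\dif t+\mathrm dL_t,\qquad X_0\sim\mu_0,\qquad t\in[0,T].
\end{equation}
Here $\rho_t$ denotes the Lebesgue density of $X_t$, and $b:[0,T]\times\R^d\times\R_+\to\R^d$ is always bounded and Borel measurable. The densities solve the nonlinear Fokker--Planck equation
\begin{equation}\label{nfpe}
\partial_t\rho=\Da\rho-\dv\big(b(t,x,\rho)\rho\big),\qquad \Da:=-(-\Delta)^{\alpha/2}.
\end{equation}

For Brownian noise, such equations of Nemytskii type go back to Barbu and R\"ockner \cite{BR18}. Hao, R\"ockner and Zhang \cite{HRZ} proved uniqueness for drifts that are Lipschitz in the density variable and initial densities in $L^q$, $q>d$. The results of Wang \cite{Wa} and of Huang, Ren and Wang \cite{HRW} reach all initial laws when the Lipschitz constant vanishes fast enough as $t\downarrow0$.

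For stable noise, the basic result is due to Wu and Hao \cite[Theorem 1.2]{WH}. It has three parts.
\begin{itemize}
\item[(a)] If $u\mapsto b(t,x,u)$ is continuous, then \eqref{sde} has a weak solution for every $\mu_0$.
\item[(b)] If $b$ is uniformly Lipschitz in $u$ and $\mu_0$ has a density in $L^q$ with $q>d/(\alpha-1)$, then weak uniqueness holds.
\item[(c)] If moreover $b(t,\cdot,u)$ (uniformly in $t,u$) and the initial density belong to $\mathbf C^\beta$ with $\beta>1-\alpha/2$, then strong uniqueness holds.
\end{itemize}
Quantitative approximations were later obtained in \cite{SH,SHY}. Barbu and R\"ockner \cite{BR24} allow a nonlinear fractional diffusion, and prove uniqueness among bounded densities for drifts $D(x)b(u)$ with $D$ bounded and $b\in C^1$. The recent uniqueness theorem of Ye \cite{Ye} admits singular initial laws, but it needs Lipschitz dependence on the law in Wasserstein distance, which excludes \eqref{sde}.

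We ask how much regularity in $u$ is needed for uniqueness, and whether any assumption on $\mu_0$ is needed at all.

\begin{definition}
A \emph{weak solution} of \eqref{sde} is a pair $(X,L)$ of adapted c\`adl\`ag processes on a filtered probability space satisfying the usual conditions, such that $L$ is an $\alpha$-stable process as above with respect to the filtration, $X_0\sim\mu_0$, each $X_t$ with $t>0$ has a density $\rho_t$, and \eqref{sde} holds in integrated form. The solution is \emph{strong} if $X$ is adapted to the completed filtration of $(X_0,L)$.
\end{definition}

By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $\R_+$ with $\omega(0)=0$ and $\omega(u)>0$ for $u>0$. We use the following assumption.

\medskip\noindent
$(\mathbf H_\omega)$ For every $R>0$ there is $c_R$ such that, for all $t,x$ and all $u,v\in[0,R]$,
\[
|b(t,x,u)-b(t,x,v)|\le c_R\,\omega(|u-v|).
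\]
The relevant condition on $\omega$ is
\begin{equation}\label{osg}
\int_0^1\frac{\mathrm dr}{\omega(r^\alpha)}=\infty .
\end{equation}
For $p\ge0$, fix a modulus $\omega_p$ that equals $u^{1/\alpha}\log^p(1/u)$ near $0$. It satisfies \eqref{osg} exactly when $p\le1$. In particular, \eqref{osg} covers $1/\alpha$-H\"older and Lipschitz drifts.

Here is our main result.

\begin{theorem}\label{main}
\textbf{(Weak uniqueness)} Assume $(\mathbf H_\omega)$, and that $d=1$ or \eqref{osg} holds. Then for every initial law, DDSDE \eqref{sde} has a weak solution, and it is unique in law. Under \eqref{osg}, any two solutions satisfy
\begin{equation}\label{contr}
\|\rho^{(1)}_t-\rho^{(2)}_t\|_1\le|\mu^{(1)}_0-\mu_0^{(2)}|(\R^d),\qquad t\in(0,T].
\end{equation}
\textbf{(Strong uniqueness)} Pathwise uniqueness holds, and the solution is strong, in each of the following cases.
\begin{itemize}
\item[\bf i)] $d=1$, $(\mathbf H_\omega)$ holds for some modulus $\omega$, and $\mu_0$ is arbitrary.
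\item[\bf ii)] $d\ge2$, $\mu_0$ is absolutely continuous, and for some $\beta\in(1-\alpha/2,1)$ and $c>0$,
\begin{equation}\label{hol}
|b(t,x,u)-b(t,y,v)|\le c\big(|x-y|^\beta+|u-v|^{1/\alpha}\big)\quad\text{for all }t,x,y,u,v.
\end{equation}
\item[\bf iii)] $2\le d<2(\alpha-1)^2/(2-\alpha)$, \eqref{hol} holds with such a $\beta$, and $\mu_0$ is arbitrary.
\end{itemize}
\end{theorem}

The next theorem shows that the exponent $1/\alpha$ cannot be lowered, and that the assumption on $\mu_0$ in \textbf{ii)} cannot be dropped.

\begin{theorem}\label{counter}
\textbf{i)} Let $d\ge2$ and $p>2+1/\alpha$. There is a bounded Borel drift with
\[
|b(t,x,u)-b(t,y,v)|\le c\,\omega_p(|x-y|+|u-v|)\quad\text{for all }t,x,y,u,v,
\]
such that \eqref{sde}, with $\mu_0$ the law of $L_1$, has two weak solutions whose marginals differ at every $t\in(0,T]$. This drift is $\gamma$-H\"older in $(x,u)$ for every $\gamma<1/\alpha$.

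\textbf{ii)} Let $d\ge206/(2-\alpha)$. There is a bounded Borel drift, Lipschitz in $(x,u)$ uniformly in $t$, such that \eqref{sde} with $\mu_0=\delta_0$ has no strong solution. Thus weak uniqueness holds and pathwise uniqueness fails.
\end{theorem}

\begin{remark}
A bounded Lipschitz function is $1/\alpha$-H\"older, so Theorem \ref{main} contains (b) and (c). Weak existence is (a), which we use and do not reprove. Two questions are left open: the moduli $\omega_p$ with $1<p\le2+1/\alpha$ when $d\ge2$, and strong uniqueness for singular initial laws in the dimensions between those of Theorem \ref{main} \textbf{iii)} and Theorem \ref{counter} \textbf{ii)}. Both dimension bounds have order $(2-\alpha)^{-1}$ as $\alpha\uparrow2$. The constant $206$ has not been optimized.
\end{remark}

\begin{remark}
For fractional conservation laws with locally Lipschitz flux independent of $x$, $L^1$-contraction is part of the entropy theory \cite{Al,CJ}. For second order equations, uniqueness under $1/2$-H\"older dependence on the unknown is a classical consequence of testing with an approximate sign function; see \cite{CC}. That argument absorbs the flux into a term $|\nabla w|^2$, where $w$ is the difference of two solutions. No such term is available for \eqref{nfpe}, whose solutions need not be differentiable. We instead compare the flux with the mass of $w$ that cancels under mollification. The exponent $1/\alpha$ also occurs, for the noise coefficient of a one-dimensional SDE, in Komatsu's theorem \cite{Ko}.

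The geometry behind Theorem \ref{counter} \textbf{i)} is inspired by Whitney's function that is nonconstant on a connected critical set \cite{Wh}. Theorem \ref{counter} \textbf{ii)} uses an idea of Hess-Childs and Rowan \cite{HR}: a random drift separates two solutions scale by scale, by central limit scaling and the Berry--Esseen theorem. Here the noise has jumps, and the oscillations must be produced by composing a Lipschitz drift with the density of the solution.
\end{remark}

Section \ref{s2} collects facts on the stable kernel and on SDEs with bounded drift. Section \ref{s3} contains the key $L^1$-estimate. Section \ref{s4} gives the H\"older estimates used for pathwise uniqueness. Theorem \ref{main} is proved in Section \ref{s5}, and Theorem \ref{counter} in Sections \ref{s6} and \ref{s7}.

We write $A\lesssim B$ if $A\le cB$ for a constant $c$ depending only on the fixed data, and $A\asymp B$ if $A\lesssim B\lesssim A$. The $L^q$-norm is $\|\cdot\|_q$. For $\gamma\in(0,1)$, $[f]_\gamma$ is the H\"older seminorm, and $[f]_0:=\|f\|_\infty$. The open ball with centre $x$ and radius $r$ is $B(x,r)$.

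\section{Preliminaries}\label{s2}

\subsection{The stable kernel}
Let $p_t$ be the density of $L_t$, and $P_tf:=p_t*f$. By \cite{BG} and \cite[Lemma 2.2]{CZ},
\begin{equation}\label{hk}
p_t(x)\asymp t\,(t^{1/\alpha}+|x|)^{-d-\alpha},\qquad|\nabla^jp_t(x)|\lesssim t^{-j/\alpha}p_t(x),\quad j\ge1 .
\end{equation}
The kernel is radially decreasing, and by \cite{BJ},
\begin{equation}\label{grad}
|\nabla p_t(x)|\asymp t|x|\,(t^{1/\alpha}+|x|)^{-d-2-\alpha}.
\end{equation}
Since $\nabla^jp_t$ has integral zero, \eqref{hk} gives $\|\nabla^jP_tf\|_\infty\lesssim t^{-(j-\gamma)/\alpha}[f]_\gamma$. Interpolating between $j=1$ and $j=2$,
\begin{equation}\label{sch}
[\nabla P_tf]_{\gamma'}\lesssim t^{-(1+\gamma'-\gamma)/\alpha}[f]_\gamma,\qquad0\le\gamma\le\gamma'<1 .
\end{equation}
Finally, Doob's inequality and scaling give
\begin{equation}\label{mom}
\E\sup_{s\le t}|L_s|\lesssim t^{1/\alpha}.
\end{equation}

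\subsection{SDEs with bounded drift}
For a bounded Borel vector field $A$, consider
\begin{equation}\label{lin}
\mathrm dX_t=A(t,X_t)\dif t+\mathrm dL_t,\qquad X_0\sim\mu_0 .
\end{equation}
All PDEs below are understood in time-integrated form, tested against functions in $C_b^\infty(\R^d)$. The following lemma is standard.

\begin{lemma}\label{linear}
Equation \eqref{lin} has a weak solution, unique in law. Its marginals are the only probability solution of $\partial_t\rho=\Da\rho-\dv(A\rho)$ starting from $\mu_0$. They have a density which is continuous on $(0,T]\times\R^d$, and for $0\le t_0<t\le T$, with $\rho_0:=\mu_0$,
\begin{gather}
\rho_t=P_{t-t_0}\rho_{t_0}-\int_{t_0}^t\dv P_{t-s}\big(A(s)\rho_s\big)\dif s,\label{duh}\\
\rho_t\lesssim P_t\mu_0\lesssim t^{-d/\alpha},\qquad\|\rho_t-P_t\mu_0\|_1\lesssim t^{1-1/\alpha}.\label{apr}
\end{gather}
\end{lemma}

\begin{proof}
Existence is a special case of (a), and the marginals solve the PDE by It\^o's formula. For any probability solution of the PDE, testing with $e^{i\xi\cdot x}$ and solving the resulting ODE gives \eqref{duh}. Since $\|\nabla p_t\|_1\lesssim t^{-1/\alpha}$, this shows that a density exists and gives the last bound in \eqref{apr}. The difference $w$ of two solutions satisfies $\|w_t\|_1\lesssim\int_0^t(t-s)^{-1/\alpha}\|w_s\|_1\dif s$, so it vanishes. This holds for every starting time and initial law, which implies uniqueness in law (apply \cite[Theorem 4.4.2]{EK} to the space-time process).

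By \eqref{hk} and \eqref{duh},
\[
\rho_t\le P_t\mu_0+c\int_0^t(t-s)^{-1/\alpha}P_{t-s}\rho_s\dif s.
\]
Iterate this inequality. The $n$-th term is at most $c_T^n\,\Gamma(1+n-n/\alpha)^{-1}P_t\mu_0$, and the remainder tends to zero in $L^1$. Hence $\rho_t\lesssim P_t\mu_0$. For $t_0>0$, the integral in \eqref{duh} is now a space-time convolution of an integrable kernel with a bounded function, so it is continuous.
\end{proof}

A solution of \eqref{sde} solves \eqref{lin} with $A(t,x)=b(t,x,\rho_t(x))$, so the lemma applies to it. We always use the continuous version of $\rho$.

\section{An $L^1$-estimate for nonlocal equations with rough flux}\label{s3}

\begin{proposition}\label{L1}
Let $w,G$ be Borel functions on $[t_0,T]\times\R^d$ with $\sup_t(\|w_t\|_1+\|G_t\|_1)<\infty$ and
\[
\partial_tw=\Da w-\dv G,\qquad|G|\le c|w|+\varrho\,\omega(|w|).
\]
Here $0\le\varrho\in(L^1\cap L^\infty)([t_0,T]\times\R^d)$, and $\omega$ is a modulus satisfying \eqref{osg}. Then $\|w_T\|_1\le\|w_{t_0}\|_1$.
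\end{proposition}

\begin{proof}
Fix $\alpha_1\in(\alpha,2)$, and let $K_\ell$ be the probability density with characteristic function $\exp(-|\ell\xi|^{\alpha_1})$. It has the following three properties.
\begin{itemize}
\item By \eqref{hk} with index $\alpha_1$, $|\nabla K_\ell|\lesssim\ell^{-1}K_\ell$, and $K_\ell(x)\asymp K_\ell(y)$ if $|x-y|\le\ell$.
\item If $r>\ell$, then $K_r=K_\ell*K_{r'}$ for some $r'>0$.
\item For $f\in W^{2,1}$ and some constant $c_0>0$,
\begin{equation}\label{sub}
\Da f=c_0\int_0^\infty(K_r*f-f)\frac{\mathrm dr}{r^{1+\alpha}}.
\end{equation}
Indeed, the integral converges in $L^1$ because $\|K_r*f-f\|_1\lesssim(1\wedge r^{\alpha_1})\|f\|_{W^{2,1}}$, and both sides have the same Fourier transform.
\end{itemize}
Define
\[
Q(\ell):=\int_{t_0}^T\big(\|w_t\|_1-\|K_\ell*w_t\|_1\big)\dif t,\qquad
\Psi(u):=\int_{t_0}^T\!\!\int_{\R^d}\varrho\,\omega(|w|)\mathbf 1_{|w|<u}\dif x\dif t .
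\]
The function $Q$ is bounded, continuous and nondecreasing, and $Q(0+)=0$. Put $f_t:=K_\ell*w_t$. For each $x$, the map $t\mapsto f_t(x)$ is Lipschitz. The chain rule gives
\begin{equation}\label{bal}
\|f_T\|_1-\|f_{t_0}\|_1-\int_{t_0}^T\!\!\int\sgn(f)\,\Da f\dif x\dif t=-\int_{t_0}^T\!\!\int\sgn(f)\dv(K_\ell*G)\dif x\dif t .
\end{equation}

\step{Step 1} We bound the dissipation from below. For every $r>0$,
\[
\int\sgn(f_t)(f_t-K_r*f_t)\dif x\ge\|f_t\|_1-\|K_r*f_t\|_1\ge0,
\]
and $\|K_r*f_t\|_1\le\|K_r*w_t\|_1$. Therefore, by \eqref{sub},
\begin{equation}\label{diss}
-\int_{t_0}^T\!\!\int\sgn(f)\,\Da f\dif x\dif t\ge c_0\int_\ell^\infty\big(Q(r)-Q(\ell)\big)\frac{\mathrm dr}{r^{1+\alpha}} .
\end{equation}

\step{Step 2} We bound the flux from above. Fix $t$, drop it from the notation, and set
\[
Z:=\{f=0\},\qquad U:=\{\dist(\cdot,Z)<\ell\},\qquad\phi:=\sgn(f)\min\{1,\dist(\cdot,Z)/\ell\},
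\]
with $\dist(\cdot,\emptyset)=\infty$. As $f$ is continuous, $\phi$ is $\ell^{-1}$-Lipschitz. Outside $U$ we have $\phi=\sgn f$, and $\nabla\phi=0$ a.e. Writing $\sgn f=(\sgn f-\phi)+\phi$ and integrating the second part by parts, we find
\[
\Big|\int\sgn(f)\dv(K_\ell*G)\dif x\Big|\lesssim\frac1\ell\int_UK_\ell*|G|\dif x .
\]
The functions $K_\ell*w^+$ and $K_\ell*w^-$ agree on $Z$, so they are comparable on $U$. Hence, on $U$,
\[
K_\ell*|w|\lesssim2\min\{K_\ell*w^+,K_\ell*w^-\}=K_\ell*|w|-|f| .
\]
The right side is nonnegative everywhere, so $\int_UK_\ell*|w|\lesssim\|w\|_1-\|f\|_1$. By concavity of $\omega$, for every $u\in(0,1]$,
\[
|G|\lesssim\frac{\omega(u)}u|w|+\varrho\,\omega(|w|)\mathbf 1_{|w|<u}.
\]
Integrating in time, we obtain
\begin{equation}\label{flux}
\Big|\int_{t_0}^T\!\!\int\sgn(f)\dv(K_\ell*G)\dif x\dif t\Big|\lesssim\frac1\ell\Big(\frac{\omega(u)}uQ(\ell)+\Psi(u)\Big),\qquad u\in(0,1].
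\end{equation}

\step{Step 3} Suppose that $\|w_T\|_1>\|w_{t_0}\|_1$. Then $\|f_T\|_1-\|f_{t_0}\|_1$ is bounded below by a positive constant for small $\ell$. By \eqref{bal}--\eqref{flux}, for all $\ell\le\ell_0$ and $u\in(0,1]$,
\begin{equation}\label{key}
E(\ell):=1+\alpha\int_\ell^\infty\big(Q(r)-Q(\ell)\big)\frac{\mathrm dr}{r^{1+\alpha}}\lesssim\frac{\omega(u)}\ell\Big(\frac{Q(\ell)}u+\frac{\Psi(u)}{\omega(u)}\Big).
\end{equation}
We choose $u$ as a function of $\ell$. Let
\[
y(\ell):=1+\alpha\int_\ell^\infty Q(r)\frac{\mathrm dr}{r^{1+\alpha}},\qquad u(\ell):=\ell^\alpha y(\ell),\qquad\theta:=\frac Qu,\qquad v:=\frac{\Psi(u)}{\omega(u)} .
\]
Then $y\ge1$, $E=(1-\theta)y\ge1$, $0\le\theta<1$ and $v\le\|\varrho\|_1$. Moreover,
\[
\frac{y'}y=-\frac{\alpha\theta}\ell,\qquad\frac{u'}u=\frac{\alpha(1-\theta)}\ell .
\]
Thus $u$ is strictly increasing, and $u(0+)=0$ because $Q$ is bounded with $Q(0+)=0$. Decrease $\ell_0$ so that $u_0:=u(\ell_0)\le1$. Since $v$ is bounded, $\theta+v\lesssim\theta+(1-\theta)v$. So \eqref{key} gives
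\[
\frac{u^{1/\alpha-1}u'}{\omega(u)}=\frac{\alpha\,y^{1/\alpha-1}E}{\omega(u)}\lesssim y^{1/\alpha-1}\,\frac{\theta+(1-\theta)v}\ell\lesssim-y^{1/\alpha-2}y'+\frac{\Psi(u)}{\omega(u)}\,\frac{u'}u .
\]
Multiply by $u\,\omega'(u)/\omega(u)\in[0,1]$, where $\omega'$ is the right derivative, and integrate over $\ell\in(0,\ell_0)$:
\[
\int_0^{u_0}u^{1/\alpha}\frac{\omega'(u)}{\omega(u)^2}\dif u\lesssim\int_1^\infty y^{1/\alpha-2}\dif y+\int_0^{u_0}\Psi(u)\frac{\omega'(u)}{\omega(u)^2}\dif u\le\frac\alpha{\alpha-1}+\|\varrho\|_1 .
\]
The last step uses Fubini's theorem and $\int_s^\infty\omega'/\omega^2\le1/\omega(s)$. By Fubini's theorem again, the left side equals
\[
\int_0^{u_0^{1/\alpha}}\Big(\frac1{\omega(r^\alpha)}-\frac1{\omega(u_0)}\Big)\dif r .
\]
This is infinite by \eqref{osg}, a contradiction.
\end{proof}

\section{H\"older estimates and pathwise uniqueness}\label{s4}

Since $b$ is bounded, the exponent $\beta$ in \eqref{hol} may be decreased. From now on we assume $1-\alpha/2<\beta\le1/2$. The next lemma is a local, scale invariant form of the bootstrap in \cite{WH}. It needs no regularity of $\mu_0$.

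\begin{lemma}\label{local}
Assume \eqref{hol}. Let $\rho$ be the density of a solution of \eqref{sde}, and put $A(t,x):=b(t,x,\rho_t(x))$ and $m_t:=P_t\mu_0$. There is $N=N(\alpha)$ such that for all $t\in(0,T]$ and $x,z\in\R^d$,
\[
|A(t,x+z)-A(t,x)|\lesssim(1+m_t(x))^N\big(|z|t^{-1/\alpha}\big)^\beta .
\]
\end{lemma}

\begin{proof}
For $\sigma\in[0,\alpha/2]$, consider the statement that for some $N\ge1$,
\begin{equation}\label{ind}
|\rho_t(x+z)-\rho_t(x)|\lesssim(1+m_t(x))^N\big(|z|t^{-1/\alpha}\big)^\sigma\quad\text{for all }t,x\text{ and }|z|\le t^{1/\alpha}.
\end{equation}
It holds for $\sigma=0$ by \eqref{apr}. For $\sigma=\alpha/2$ it implies the lemma, by \eqref{hol}, $\beta\le1/2$ and the boundedness of $b$. So it suffices to pass from $\sigma$ to $\sigma_2$, where
\[
\sigma_1:=\beta\wedge\frac\sigma\alpha,\qquad\sigma_2:=\Big(\sigma+\frac{\alpha-1}3\Big)\wedge\frac\alpha2 .
\]
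We have $\sigma_1\le\sigma_2<\alpha-1+\sigma_1$, because $\alpha/2<\alpha-1+\beta$ and $\sigma<2\alpha/3$.

Fix $(t,x)$, and put $R:=t^{1/\alpha}$, $M:=1+m_t(x)$ and $F:=A\rho$. By \eqref{hk}, $m_s(y)\asymp m_t(x)$ for $s\in[t/2,2t]$ and $y\in B(x,4R)$. Let $\chi$ be a cutoff supported in $B(x,4R)$, equal to $1$ on $B(x,3R)$, with $|\nabla\chi|\lesssim R^{-1}$. By \eqref{apr}, \eqref{hol} and \eqref{ind},
\[
[\chi F_s]_{\sigma_1}\lesssim M^{N+1}R^{-\sigma_1},\qquad s\in[t/2,t].
\]
Use \eqref{duh} with $t_0=t/2$, and split $F=\chi F+(1-\chi)F$. By \eqref{sch}, the term containing $\chi F$ has $\sigma_2$-seminorm at most a constant times
\[
M^{N+1}R^{-\sigma_1}\int_0^tr^{-(1+\sigma_2-\sigma_1)/\alpha}\dif r\lesssim M^{N+1}R^{-\sigma_2}.
\]
If $|x'-x|\le R$, $|y-x|\ge3R$ and $r\le t$, then \eqref{hk} gives $|\nabla^2p_r(x'-y)|\lesssim r^{1-2/\alpha}t^{-1}p_t(x-y)$. Also $P_t|F_s|(x)\lesssim m_{t+s}(x)\lesssim M$. So on $B(x,R)$ the gradient of the term containing $(1-\chi)F$ is at most a constant times
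\[
Mt^{-1}\int_0^tr^{1-2/\alpha}\dif r\lesssim MR^{-1}.
\]
Finally, $|\nabla P_{t/2}\rho_{t/2}|\lesssim MR^{-1}$ on $B(x,R)$. This proves \eqref{ind} with $(\sigma_2,N+1)$.
\end{proof}

We also need a localized version of Priola's theorem \cite{Pr} in which the H\"older norm may be unbounded in time. Drifts of this kind are studied by Tian and Wei \cite{TW}. We include the usual proof by Zvonkin's transformation.

\begin{lemma}\label{zv}
Let $A$ be bounded and Borel, with $\int_{t_0}^T[A(t)]_\beta^2\dif t<\infty$. Let $X,Y$ be adapted c\`adl\`ag processes, $\varsigma$ a stopping time with values in $[t_0,T]$, and $\Xi\in\mathscr F_{t_0}$. Suppose that on $\Xi$ we have $X_{t_0}=Y_{t_0}$, and that both processes solve the equation in \eqref{lin} on $[t_0,\varsigma]$ with the same $L$. Then $X=Y$ on $[t_0,\varsigma]$, a.s. on $\Xi$.
\end{lemma}

\begin{proof}
By iteration, we may assume that $T-t_0$ is small in terms of $d,\alpha,\beta,\|A\|_\infty$. Choose $\gamma$ with $\alpha/2<\gamma<1\wedge(\alpha-1+\beta)$, and solve
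\[
v(t)=\int_t^TP_{r-t}(A+A\cdot\nabla v)(r)\dif r
\]
by Picard iteration from $v_0=0$. By \eqref{sch}, the iterates and their gradients converge uniformly, and $\|\nabla v_n\|_\infty\le1/2$. Moreover,
\[
[\nabla v_{n+1}(t)]_\gamma\lesssim\int_t^T(r-t)^{-(1+\gamma-\beta)/\alpha}\Big([A(r)]_\beta+\|A\|_\infty\big(1+[\nabla v_n(r)]_\gamma\big)\Big)\dif r .
\]
The kernel has small integral. Young's inequality and Fatou's lemma give $[\nabla v(\cdot)]_\gamma\in L^2(t_0,T)$. Since $1+\gamma>\alpha$, we have $\partial_tv+\Da v+A\cdot\nabla v+A=0$, where each term is continuous in $x$ for a.e.\ $t$ and has supremum norm in $L^2(t_0,T)$. It\^o's formula applies after mollification in $x$. With $\widetilde N$ the compensated jump measure of $L$, it gives
\[
\mathrm d\big(X_t+v(t,X_t)\big)=\mathrm dL_t+\int_{\R^d}\big(v(t,X_{t-}+z)-v(t,X_{t-})\big)\widetilde N(\mathrm dt,\mathrm dz),
\]
and likewise for $Y$. Now $|x-y|\le2|x+v(x)-y-v(y)|$, and
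\[
|v(x+z)-v(x)-v(y+z)+v(y)|\le|x-y|\min\{1,[\nabla v]_\gamma|z|^\gamma\}.
\]
Since $2\gamma>\alpha$, It\^o's isometry shows that the bounded function $e(t):=\E\big[\mathbf 1_\Xi|X_{t\wedge\varsigma}-Y_{t\wedge\varsigma}|^2\big]$ satisfies $e(t)\lesssim\int_{t_0}^t(1+[\nabla v(r)]_\gamma^2)e(r)\dif r$. Hence $e=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\step{Weak uniqueness} Existence is (a). Given two solutions, put
\[
w:=\rho^{(1)}-\rho^{(2)},\qquad G:=b(t,x,\rho^{(1)})\rho^{(1)}-b(t,x,\rho^{(2)})\rho^{(2)}.
\]
Fix $t_0>0$. By \eqref{apr}, both densities are bounded by some $R$ on $[t_0,T]\times\R^d$. On this set,
\begin{equation}\label{G}
|G|\le\|b\|_\infty|w|+c_R\,\rho^{(2)}\omega(|w|).
\end{equation}
Also by \eqref{apr}, with $c$ independent of $t_0$,
\begin{equation}\label{start}
\|w_{t_0}\|_1\le|\mu_0^{(1)}-\mu_0^{(2)}|(\R^d)+c\,t_0^{1-1/\alpha}.
\end{equation}
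Under \eqref{osg}, Proposition \ref{L1} on $[t_0,t]$ gives $\|w_t\|_1\le\|w_{t_0}\|_1$. Letting $t_0\downarrow0$ proves \eqref{contr}.

Now let $d=1$, let $\omega$ be any modulus, and put $W_t(x):=\int_{-\infty}^xw_t$. This function is continuous on $[t_0,T]\times\R$. By tightness, it tends to $0$ as $|x|\to\infty$, uniformly in $t$. Suppose that for some $\kappa>0$ the supremum of $W_t(x)-\kappa(t-t_0)$ exceeds $\|W_{t_0}\|_\infty$. It is then attained at some $(t,x)$ with $t>t_0$, and $w_t(x)=0$. Integrating \eqref{duh} in space, we get for small $h>0$
\[
\kappa h\le W_t(x)-P_hW_{t-h}(x)=-\int_0^hP_rG_{t-r}(x)\dif r .
\]
The right side is $o(h)$ by \eqref{G}, because $w$ is bounded, continuous and vanishes at $(t,x)$. This is a contradiction. The same argument applies to $-W$, so $\|W_t\|_\infty\le\|W_{t_0}\|_\infty\le\|w_{t_0}\|_1$. If the initial laws agree, \eqref{start} gives $w=0$.

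In both cases, two solutions with the same initial law solve the same equation \eqref{lin}. By Lemma \ref{linear} they have the same law.

\step{Strong uniqueness} Let $X,Y$ be solutions on the same filtered space, with the same $L$ and $X_0=Y_0$. By the first part, both solve \eqref{lin} with one drift $A(t,x)=b(t,x,\rho_t(x))$. By Lemma \ref{linear}, every solution of this equation with initial law $\mu_0$ also solves \eqref{sde}. We show that $X=Y$. The solution is then strong by the Yamada--Watanabe theorem \cite{Ku} for \eqref{lin}.

\textbf{i)} We use the classical argument with the maximum of two solutions. The paths of $X-Y$ are Lipschitz, so
\[
\mathrm d(X_t-Y_t)^+=\mathbf 1_{X_t>Y_t}\big(A(t,X_t)-A(t,Y_t)\big)\dif t.
\]
Hence $X\vee Y$ also solves \eqref{lin}. Then $X_t$, $Y_t$ and $X_t\vee Y_t$ have the same law, which forces $X_t=Y_t$ a.s.

\textbf{ii)} Consider the closed sets
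\[
E_j:=\{x:\ \mu_0(B(x,r))\le jr^d\text{ for all }r>0\},\qquad j\in\mathbb N.
\]
By the Hardy--Littlewood maximal theorem, the complement of their union is Lebesgue null, and hence $\mu_0$-null. Fix $j$ with $E_j\ne\emptyset$ and a small $\eps>0$. For $t\le T_1:=1\wedge T$, put $R_t:=t^{1/\alpha-\eps}$. If $x_0\in E_j$ and $|x-x_0|\le2R_t$, split the integral defining $m_t(x)$ at $\partial B(x_0,4R_t)$. By \eqref{hk},
\[
m_t(x)\lesssim t^{-d/\alpha}\mu_0(B(x_0,4R_t))+m_t(x_0)\lesssim j\,t^{-\eps d}.
\]
Define
\[
\widehat A(t,x):=A(t,x)\min\big\{1,\big(2-\dist(x,E_j)/R_t\big)^+\big\}.
\]
Lemma \ref{local} gives $[\widehat A(t)]_\beta\le c_j\,t^{-\beta/\alpha-\eps dN}$. Since $2\beta/\alpha\le1/\alpha<1$, this is square integrable once $\eps$ is small, independently of $j$.

By \eqref{mom} and the Borel--Cantelli lemma along dyadic times,
\[
\varsigma:=T_1\wedge\inf\{t>0:\ |L_t|+\|b\|_\infty t>R_t\}
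\]
is a.s.\ positive. On $\{X_0\in E_j\}$, both $X$ and $Y$ solve the equation with drift $\widehat A$ up to time $\varsigma$. Lemma \ref{zv}, applied for every $j$, shows that $X=Y$ on $[0,\varsigma]$ a.s. For $t_0>0$, Lemma \ref{local} shows that $[A(t)]_\beta$ is bounded on $[t_0,T]$. Applying Lemma \ref{zv} with $\Xi=\{X_{t_0}=Y_{t_0}\}$, we get $X=Y$ on $[0,T]$ a.s.\ on $\{\varsigma>t_0\}$. Let $t_0\downarrow0$.

\textbf{iii)} The condition on $d$ is equivalent to $(2-\alpha)(d+\alpha-1)<\alpha(\alpha-1)$. So, after decreasing $\beta$ towards $1-\alpha/2$, we can choose $\sigma\in(0,\alpha-1)$ with
\[
2\beta(d+\sigma)<\alpha\sigma.
\]
By \eqref{duh} with $t_0=t/2$, \eqref{apr} and \eqref{sch}, we have $[\rho_t]_\sigma\lesssim t^{-(d+\sigma)/\alpha}$. Since $\beta/\sigma<\alpha/4<1/\alpha$, the drift $b$ is $\beta/\sigma$-H\"older in $u$. Hence $[A(t)]_\beta\lesssim1+t^{-\beta(d+\sigma)/(\alpha\sigma)}$, which is square integrable. Lemma \ref{zv} finishes the proof.\qed

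\section{Proof of Theorem \ref{counter} i)}\label{s6}

The difference of our two densities will change sign across a set of positive measure. This set is so finely branched that a flux vanishing almost linearly on it can still carry mass from one side to the other. Throughout the section,
\[
\kappa:=\frac p{2+1/\alpha}>1,\qquad\Lambda(r):=\log(e/r)\quad(0<r\le1).
\]
We write $\phi_J$ for the mean of $\phi$ over a set $J$.

\subsection{Two interlocking trees}
We define closed rectangles in $\R^2$, called boxes and walls. Generation $0$ consists of the box $[0,1]^2$, the positive wall $[-1,0]\times[0,1]$ and the negative wall $[1,2]\times[0,1]$. For $n\ge1$, let $g_n:=(n+1)^{-\kappa}/4$. Cut each box of generation $n-1$ into five strips, by horizontal lines if $n$ is odd and by vertical lines if $n$ is even, with relative widths
\[
g_n,\quad\tfrac12(1-3g_n),\quad g_n,\quad\tfrac12(1-3g_n),\quad g_n .
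\]
In this order, the strips are a positive wall, a box, a negative wall, a box and a positive wall of generation $n$.

Since $\sum g_n<\infty$, the $2^n$ boxes of generation $n$ have sides $\asymp\ell_n:=2^{-n/2}$. The walls have length $\asymp\ell_n$ and thickness $\asymp s_n:=(n+1)^{-\kappa}\ell_n$. Let $\mathcal K$ be the set of points that lie in a box of every generation. Then $|\mathcal K|>0$, and each box of generation $n$ contains the fraction $2^{-n}$ of $\mathcal K$.

Each box $B$ shares one full side with a positive wall $S^+(B)$, and the opposite side with a negative wall $S^-(B)$, both of its own generation. A wall $S$ cut from $B$ runs from $S^+(B)$ to $S^-(B)$. Of these two, the one with the same sign as $S$ is called its parent $S'$. Each wall has at most two children.

Let $H:=[-1,1]\times[0,1]$. Let $\Omega^+$ be the interior of the union of the positive walls. Let $\Omega^-$ be the interior of the union of the negative walls and $\R^2\setminus H$. These open sets are disjoint, and $\mathcal K\subset\partial\Omega^+\cap\partial\Omega^-$. Put
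\[
\Gamma:=\R^2\setminus(\Omega^+\cup\Omega^-)\subset H,\qquad\delta:=1\wedge\dist(\cdot,\Gamma),\qquad a:=\delta\,\Lambda(\delta)^{2\kappa},
\]
with $a=0$ on $\Gamma$. Let $D:=\{|x|<4\}$ and $D_0:=\{3<|x|<4\}$. Note that $a(x)=1$ for $|x|\ge3$.

\begin{lemma}\label{poin}
For $\phi\in C^1(\R^2)$, we have $\int_D|\phi-\phi_{D_0}|\lesssim I:=\int_Da|\nabla\phi|$.
\end{lemma}

\begin{proof}
We use the improved Poincar\'e inequality \cite{BS}: on a bounded Lipschitz domain $O$,
\begin{equation}\label{bs}
\int_O|\phi-\phi_O|\le c_O\int_O|\nabla\phi|\dist(\cdot,\partial O),
\end{equation}
where $c_O$ is invariant under similarities. Let $R$ be a rectangle with shorter side $s$. Cover it by a chain of squares of side $s$ contained in $R$, with bounded overlap, such that consecutive squares share at least half of their area. Summing \eqref{bs} along the chain gives
\begin{equation}\label{rect}
\frac1{|J|}\int_J|\phi-\phi_{J'}|\lesssim s^{-2}\int_R|\nabla\phi|\dist(\cdot,\partial R)\quad\text{for }J,J'\subset R\text{ with }|J|,|J'|\gtrsim s^2 .
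\end{equation}

Let $S$ be a wall of generation $n\ge1$. Prolong it across its parent to a rectangle $R\subset S\cup S'$, so that $|R\cap S'|\asymp s_n^2$. The interiors of $R$ and $S'$ do not meet $\Gamma$. Applying \eqref{rect} in $R$ and in $S'$, we get
\[
e(S):=\frac1{|S|}\int_S|\phi-\phi_{S'}|\lesssim s_n^{-2}\int_{S\cup S'}\delta|\nabla\phi|\lesssim2^n\int_{S\cup S'}a|\nabla\phi| .
\]
In the last step we used that $\delta\lesssim\ell_n$, and hence $\Lambda(\delta)\gtrsim n+1$, on $S\cup S'$. If $\mathcal S_n$ is the set of walls of generation $n$, it follows that
\begin{equation}\label{sum}
\sum_{n\ge1}2^{-n}\sum_{S\in\mathcal S_n}e(S)\lesssim I .
\end{equation}

Define $F_n^\pm$ on $\mathcal K$ by $F_n^\pm:=\phi_{S^\pm(B)}$ on $\mathcal K\cap B$, for each box $B$ of generation $n$. By \eqref{sum}, $\sum_n\int_{\mathcal K}|F_n^\pm-F_{n-1}^\pm|\lesssim I$. Both sequences converge uniformly to $\phi$ on $\mathcal K$. So the constants $F_0^\pm$ satisfy $|F_0^+-F_0^-|\lesssim I$, and with $c:=F_0^-$,
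\[
\int_{\mathcal K}|\phi-c|+\sup_{n,\pm}\int_{\mathcal K}|F_n^\pm-c|\lesssim I .
\]
For the walls of generation $n\ge1$, this gives
\[
\sum_{S\in\mathcal S_n}\int_S|\phi-c|\lesssim g_n2^{-n}\sum_{S\in\mathcal S_n}\big(e(S)+|\phi_{S'}-c|\big)\lesssim g_nI,
\]
which is summable in $n$. The rest of $D$ consists of $[-1,0]\times[0,1]$ and $D\setminus H$, where we apply \eqref{bs}. Hence $\int_D|\phi-c|\lesssim I$, and $c$ can be replaced by $\phi_{D_0}$.
\end{proof}

\subsection{The divergence equation}
Write $z=(x,y)\in\R^2\times\R^{d-2}$ and $\jb z:=(1+|z|^2)^{1/2}$. We regard $a$ and $\delta$ as functions of $z$ through $x$. Fix $\gamma\in(1/\alpha,1)$ and an integer $k$ with
\begin{equation}\label{k}
k(1-1/\alpha)\ge d+\alpha+3 .
\end{equation}

\begin{lemma}\label{diveq}
If $|g|\lesssim\jb z^{-k}$ and $\int g=0$, then $g=\dv V$ for a vector field $V$ with
\[
|V|\lesssim a\jb z^{3-k},\qquad\big[\jb z^{d+\alpha}V\big]_\gamma<\infty .
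\]
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R^d)$, and let $c(y)$ be the mean of $\phi(\cdot,y)$ over $D_0$. For $x\in D$ we use Lemma \ref{poin} and $\jb z\asymp\jb y$. For $x\notin D$ we integrate along the ray from $D_0$ to $x$, and use
\[
\int_r^\infty(\jb y^2+s^2)^{-k/2}s\dif s\lesssim(\jb y^2+r^2)^{1-k/2}.
\]
Together, these give
\[
\int_{\R^2}|\phi-c(y)|\jb z^{-k}\dif x\lesssim\int_{\R^2}a|\nabla\phi|\jb z^{2-k}\dif x .
\]
If $d>2$, the Poincar\'e inequality on a ball and integration along rays in $\R^{d-2}$ give a constant $c$ with $\int|c(y)-c|\jb y^{2-k}\dif y\lesssim\int|\nabla c(y)|\jb y^{3-k}\dif y$. Since $a=1$ on $D_0$, for every $d\ge2$ we obtain
\[
\Big|\int g\phi\Big|\lesssim\int|\phi-c|\jb z^{-k}\lesssim\int a|\nabla\phi|\jb z^{3-k}.
\]
By the Hahn--Banach theorem, $g=\dv V^0$ for a measurable field $V^0$ with $|V^0|\lesssim a\jb z^{3-k}$.

It remains to regularize $V^0$. Take a Whitney partition of unity $(\chi_j)$ on $\{\delta>0\}\subset\R^d$, subordinate to balls $B_j=B(z_j,\delta_j)$ of bounded overlap, with $\delta_j\le1$, $\delta\asymp\delta_j$ on $B_j$ and $|\nabla\chi_j|\lesssim\delta_j^{-1}$. The function $\dv(\chi_jV^0)=\chi_jg+V^0\cdot\nabla\chi_j$ has integral zero. It is bounded by a constant times $M_j:=\Lambda(\delta_j)^{2\kappa}\jb{z_j}^{3-k}$.

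By Bogovski\u\i's theorem \cite[Section III.3]{Ga}, a function $f\in L^q(B_j)$ with integral zero, $1<q<\infty$, is the divergence of a field in $W_0^{1,q}(B_j)$ whose gradient has $L^q$-norm at most $c_{d,q}\|f\|_q$. Take $q=d/(1-\gamma)$ and use Morrey's inequality. We get fields $V_j$, vanishing outside $B_j$, with
\[
\dv V_j=\dv(\chi_jV^0),\qquad[V_j]_\gamma\lesssim\delta_j^{1-\gamma}M_j\lesssim\jb{z_j}^{3-k},\qquad|V_j|\lesssim\delta_jM_j .
\]
Since $V^0=0$ on $\{\delta=0\}$, we have $\sum_j\chi_jV^0=V^0$ in $L^1$. By bounded overlap and \eqref{k}, $V:=\sum_jV_j$ has the required properties.
\end{proof}

\subsection{The two solutions}
Let $h(r):=r^\alpha\Lambda(r)^{-\kappa}$ and $h(0):=0$. By the choice of $\kappa$,
\begin{equation}\label{h}
\int_0^1h(r)\frac{\mathrm dr}{r^{1+\alpha}}<\infty,\qquad\omega_p(h(\delta))\asymp\delta\,\Lambda(\delta)^{p-\kappa/\alpha}=a .
\end{equation}

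\begin{lemma}\label{prof}
There is a Lipschitz function $W$ on $\R^d$ with $\int W=\int\Da W=0$ and
\[
|W|\gtrsim h(\delta)\jb z^{-k},\qquad|W|+|\nabla W|+|\Da W|\lesssim\jb z^{-k}.
\]
\end{lemma}

\begin{proof}
Let $\tilde\delta\le1$ be a regularized distance \cite[Chapter VI]{St}: it is smooth off $\Gamma$, $\tilde\delta\asymp\delta$, and $|\nabla^j\tilde\delta|\lesssim\delta^{1-j}$. Put $W_0(z):=\pm h(\tilde\delta(x))\jb z^{-k}$ for $x\in\Omega^\pm$, and $W_0(z):=0$ for $x\in\Gamma$. Where $\delta>0$, we have $|\nabla^jW_0|\lesssim h(\delta)\delta^{-j}\jb z^{-k}$ for $j\le2$. Use $j=0$ if $\delta(z)\le2|\xi|$, and $j=2$ otherwise, to get
\begin{equation}\label{second}
|W_0(z+\xi)+W_0(z-\xi)-2W_0(z)|\lesssim h(|\xi|)\jb z^{-k},\qquad|\xi|\le1 .
\end{equation}

Let $m:=k-d-1$. Consider the vectors of moments of order at most $m$ of the functions $\phi^+-\phi^-$, where $0\le\phi^\pm\in C_c^\infty(\Omega^\pm\times\R^{d-2})$. They form a convex cone. If this cone were not the whole space, some nonzero polynomial would be nonnegative on $\Omega^+\times\R^{d-2}$ and nonpositive on $\Omega^-\times\R^{d-2}$. It would vanish on $\mathcal K\times\R^{d-2}$, which is impossible as $|\mathcal K|>0$. So we can choose $W:=W_0+\phi^+-\phi^-$ with all moments of order at most $m$ equal to zero. Then $|W|\ge|W_0|$, and $W$ also satisfies \eqref{second}.

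By \eqref{h} and \eqref{second}, the second-difference integral for $\Da W$ converges absolutely, both uniformly and in $L^1$. In particular, $\Da W$ is bounded and has integral zero. For $|z|\ge4$,
\[
\Da W(z)=c\int_{|z'|<|z|/2}\frac{W(z')}{|z-z'|^{d+\alpha}}\dif z'+O(|z|^{-k}).
\]
Expand the kernel to order $m$ in $z'$. Since the moments vanish, the polynomial terms contribute $O(|z|^{-k-\alpha})$. The remainder contributes $O(|z|^{-k-\alpha}\log|z|)$. Hence $|\Da W|\lesssim\jb z^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} \textbf{i)}]
Multiply $W$ by a small constant, so that $|W|\le p_{1+t}/2$ for $t\in[0,T]$. By Lemma \ref{diveq}, write $W=\dv V$ and $\Da W=\dv\widetilde V$. Let $\eta(t):=(t/T)^{\alpha/(\alpha-1)}$, so that $\eta+\eta'\lesssim\eta^{1/\alpha}$. Define
\[
\rho_t^{(1)}:=p_{1+t},\qquad\rho_t^{(2)}:=p_{1+t}+\eta(t)W,\qquad A:=\frac{\eta\widetilde V-\eta'V}{\rho^{(2)}} .
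\]
Both $\rho^{(i)}$ are probability densities starting from $p_1$. They differ for every $t>0$, and
\[
\partial_t\rho^{(1)}=\Da\rho^{(1)},\qquad\partial_t\rho^{(2)}=\Da\rho^{(2)}-\dv(A\rho^{(2)}).
\]
The function $\jb z^{d+\alpha}\rho_t^{(2)}$ is Lipschitz and comparable to $1$, uniformly in $t$. So $A$ is bounded and $\sup_t[A(t)]_\gamma<\infty$. We have $\omega_p(su)\gtrsim s^{1/\alpha}\omega_p(u)$ for $s,u\in[0,1]$. Hence \eqref{k} and \eqref{h} give
\[
|A|\lesssim\eta^{1/\alpha}a\jb z^{d+\alpha+3-k}\lesssim\big(\eta\jb z^{-k}\big)^{1/\alpha}\omega_p(h(\delta))\lesssim\omega_p(\eta|W|).
\]
Thus $|A|\le c_1\omega_p(|\rho^{(2)}-\rho^{(1)}|)$ for some $c_1$. Define the components of $b$ by
\[
b_i(t,z,u):=\max\big\{-\Theta,\min\{A_i(t,z),\Theta\}\big\},\qquad\Theta:=c_1\omega_p\big(|u-p_{1+t}(z)|\big).
\]
This drift is bounded. It has the stated modulus of continuity, because $\omega_p$ is subadditive, $p_{1+t}$ is Lipschitz and $\gamma>1/\alpha$. Moreover, $b(t,z,\rho_t^{(1)}(z))=0$ and $b(t,z,\rho_t^{(2)}(z))=A(t,z)$. By Lemma \ref{linear}, the solutions of \eqref{lin} with drifts $0$ and $A$ and initial density $p_1$ have densities $\rho^{(1)}$ and $\rho^{(2)}$. So both solve \eqref{sde}.
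\end{proof}

\section{Proof of Theorem \ref{counter} ii)}\label{s7}

\subsection{The drift}
Let $Jx:=(-x_2,x_1,0,\dots,0)$ and $N:=\lceil168/(2-\alpha)\rceil$. The assumption on $d$ implies $d\ge N+37$. Let $k_0$ be a large integer. For $k\ge k_0$, set
\[
\eps:=2^{-k},\quad t_k:=\eps^\alpha,\quad\tau:=\eps^{26},\quad h:=\eps^N,\quad n:=\tau/h,\quad\sigma:=\sqrt{\tau h},\quad\lambda:=\frac1{\sigma\eps^4},\quad r_k:=\sigma\eps^3 .
\]
All these quantities depend on $k$. The implicit constants below depend only on $d$ and $\alpha$.

Divide $[t_k-\tau,t_k)\subset(t_{k+1},t_k)$ into $n$ intervals $I_{k,j}$, $0\le j<n$, of length $h$. Let $\chi_k$ be a smooth function with values in $[0,1]$, supported in $[\eps^{3/2}/4,4\eps^{1/2}]$, equal to $1$ on $[\eps^{3/2}/2,2\eps^{1/2}]$, and with $|\chi_k'|\lesssim\eps^{-3/2}$. Given phases $\theta=(\theta_{k,j})$, define
\[
\Phi(t,r):=\chi_k(r)\cos(\lambda r^2+\theta_{k,j})\quad\text{for }t\in I_{k,j},\qquad A(t,x):=\Phi(t,|x|)Jx,
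\]
with $\Phi:=0$ at all other times. Then $|A|\le1$, $A(t,x)\cdot x=0$ and $\dv(Ap_t)=0$. By Lemma \ref{linear}, the solution of \eqref{lin} with $\mu_0=\delta_0$ has density $p_t$.

Since $p_t$ is strictly decreasing in $|x|$, we can write $\Phi(t,|x|)=g(t,p_t(x))$, where $g(t,\cdot)=0$ outside the range of $p_t$. For $t\in I_{k,j}$ and $|x|$ in the support of $\chi_k$, we have $|\partial_r\Phi|\lesssim\lambda$. On the other hand, by \eqref{grad},
\[
|\nabla p_t(x)|\gtrsim\eps^{3/2+\alpha-(d+2+\alpha)/2}\ge\eps^{(3-d)/2}\ge\eps^{-17-N/2}=\lambda .
\]
So $g$ is Lipschitz in $u$ uniformly in $t$. Therefore
\[
b(t,x,u):=g(t,u)\frac{Jx}{1\vee|x|}
\]
is bounded and uniformly Lipschitz in $(x,u)$, and $b(t,x,p_t(x))=A(t,x)$. By Theorem \ref{main}, every solution of \eqref{sde} started from $0$ has density $p_t$ and solves \eqref{lin}. It remains to find $\theta$ for which \eqref{lin} has no strong solution.

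\subsection{Separation of two solutions}
Let the phases $\theta_{k,j}$ be independent, uniform on $[0,2\pi)$ and independent of $L$. Fix $m>k_0$. On $[t_m,T]$ the drift $A$ is Lipschitz in $x$. Let $X,Y$ be its solutions on this interval, driven by $L$, where $X_{t_m},Y_{t_m}$ have density $p_{t_m}$ and are independent of each other and of $(\theta,L)$. Then $X_t$ and $Y_t$ have density $p_t$. Put $Z:=X-Y$.

\begin{lemma}\label{sep}
For $k_0\le k<m$, we have $\PP\big(|Z_{t_{k+1}}|\ge r_{k+1},\ |Z_{t_k}|<r_k\big)\lesssim2^{-k/2}$.
\end{lemma}

\begin{proof}
\textbf{(Step 1)} We discard some unlikely events. Let $x,y$ be the positions of $X,Y$ at time $t_k-\tau$, and let $\psi:=\lambda(|x|^2-|y|^2)$. The drift vanishes on $[t_{k+1},t_k-\tau)$. So, given the past at time $t_{k+1}$, $\psi$ is a constant plus $2\lambda Z_{t_{k+1}}\cdot(L_{t_k-\tau}-L_{t_{k+1}})$. If $|Z_{t_{k+1}}|\ge r_{k+1}$, this last variable is symmetric stable with scale $\gtrsim\lambda r_{k+1}\eps\asymp1$. Its density modulo $2\pi$ is then bounded by a constant. Using also \eqref{hk}, we may discard an event of probability $\lesssim\eps^{1/2}$ and assume
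\begin{equation}\label{good1}
|\sin(\psi/2)|\ge\eps^{1/2},\qquad|Jx|,|Jy|\ge\eps^{3/2},\qquad|x|,|y|\le\eps^{1/2}.
\end{equation}
Shift time so that $[t_k-\tau,t_k]$ becomes $[0,\tau]$, and recentre $L$ so that $L_0=0$. Write $s_j:=jh$, $\theta_j:=\theta_{k,j}$, $\zeta:=\eps^{12}$ and $o_j:=\sup_{s\in[s_j,s_{j+1}]}|L_s-L_{s_j}|$. By \eqref{mom}, the conditions
\begin{equation}\label{good2}
\sup_{s\le\tau}|L_s|\le\zeta,\qquad\frac1n\sum_{j<n}\lambda o_j\le\zeta^2
\end{equation}
fail with probability at most a constant times
\[
\tau^{1/\alpha}\zeta^{-1}+\lambda h^{1/\alpha}\zeta^{-2}\le\eps+\eps^{N(2-\alpha)/(2\alpha)-41}\le2\eps .
\]
From now on we condition on $x,y,L$ satisfying \eqref{good1} and \eqref{good2}. The $\theta_j$ are still independent and uniform. Let $\|\cdot\|$ denote the $L^2$-norm with respect to them.

\step{Step 2} We expand each trajectory. For $s\in[s_j,s_{j+1})$, let $\bar X_s:=X_{s_j}+L_s-L_{s_j}$. This depends only on $\theta_0,\dots,\theta_{j-1}$. Both $X$ and $\bar X$ stay within $2\zeta$ of $x$, so the cutoff equals $1$ along them. Since $A(r,X_r)\cdot X_r=0$,
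\[
|X_s|^2-|\bar X_s|^2=\int_{s_j}^sA(r,X_r)\cdot(X_s+\bar X_s-2X_r)\dif r=O(h\zeta).
\]
Also $|X_s-\bar X_s|\le h$. Consequently,
\[
\int_0^\tau|A(s,X_s)-A(s,\bar X_s)|\dif s\lesssim\tau h(\lambda\zeta+1)\lesssim\sigma\eps^8 .
\]
Let $\vartheta_j:=\lambda|X_{s_j}|^2+\theta_j$. Modulo $2\pi$, $\vartheta_j$ is uniform and independent of $\theta_0,\dots,\theta_{j-1}$. The vectors
\[
\xi_j:=\int_{s_j}^{s_{j+1}}A(s,\bar X_s)\dif s-h\cos(\vartheta_j)Jx
\]
are martingale differences, and $|\xi_j|\lesssim h\big(\zeta+\min\{1,\lambda o_j\}\big)$. By \eqref{good2} and $nh^2=\sigma^2$, we have $\sum_j|\xi_j|^2\lesssim\sigma^2\zeta^2$. Hence, for all $j\le n$,
\begin{equation}\label{exp}
X_{s_j}=x+L_{s_j}+M_jJx+R_j,\qquad M_j:=h\sum_{i<j}\cos\vartheta_i,\qquad\|M_j\|\le\sigma,\quad\|R_j\|\lesssim\sigma\eps^8 .
\end{equation}
The same expansion holds for $Y$, with $y$ in place of $x$ and with
\[
M_j':=h\sum_{i<j}\cos(\vartheta_i-\psi_i),\qquad\psi_i:=\lambda\big(|X_{s_i}|^2-|Y_{s_i}|^2\big),
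\]
in place of $M_j$. In particular, $\|Z_\tau-(x-y)\|\lesssim\sigma$. If $|x-y|\ge\sigma/\eps$, Chebyshev's inequality shows that $|Z_\tau|<r_k$ has probability $\lesssim\eps^2$.

\step{Step 3} Suppose that $|x-y|<\sigma/\eps$. In \eqref{exp} we have $x\cdot Jx=0$ and $|M_jJx+R_j|\le\tau\le\zeta$. Therefore
\[
\big\||X_{s_j}|^2-|x+L_{s_j}|^2\big\|\lesssim\sigma\eps^8+\zeta\sigma\lesssim\sigma\eps^8,
\]
and likewise for $Y$. Moreover, $|(x-y)\cdot L_{s_j}|\le\sigma\eps^{11}$. It follows that $\|\psi_j-\psi\|\lesssim\lambda\sigma\eps^8=\eps^4$. The variables $\cos(\vartheta_j-\psi_j)-\cos(\vartheta_j-\psi)$ are martingale differences. So replacing every $\psi_j$ by $\psi$ changes $M_n'$ by $O(\sigma\eps^4)$ in $L^2$. Also $\|M_n'J(x-y)\|\le\sigma^2/\eps\le\sigma\eps^4$. We arrive at
\[
Z_\tau=x-y-2\sigma\sin(\psi/2)\,\Sigma\,Jx+R,\qquad\Sigma:=\frac1{\sqrt n}\sum_{j<n}\sin(\vartheta_j-\psi/2),\qquad\|R\|\lesssim\sigma\eps^4 .
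\]
The event $|R|>r_k$ has probability $\lesssim\eps^2$. If $|R|\le r_k$ and $|Z_\tau|<r_k$, then by \eqref{good1}, $\Sigma$ lies in a fixed interval of length at most $2\eps$. The summands of $\Sigma$ are i.i.d., bounded and centred, with variance $1/2$. By the Berry--Esseen theorem, this event has probability $\lesssim\eps+n^{-1/2}\lesssim\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} \textbf{ii)}]
Write $t_*:=t_{k_0}$, and let $q_m(\theta)$ be the probability, for fixed $\theta$, that $|Z_{t_*}|\ge r_{k_0}$. By \eqref{hk}, $\PP(|Z_{t_m}|<r_m)\lesssim2^{-m}$. Lemma \ref{sep} therefore gives $1-\E q_m\lesssim2^{-k_0/2}$. Fix $k_0$ so large that $t_*\le T$ and $\E q_m\ge1/2$ for all $m>k_0$. By dominated convergence, there is a $\theta$ for which $q_m(\theta)$ does not tend to $0$. Fix this $\theta$.

Suppose that \eqref{lin} with $\mu_0=\delta_0$ has a strong solution $X=F(L)$. Let $L^m$ be obtained from $L$ by replacing its increments on $[0,t_m]$ with those of an independent copy, and put $Y^m:=F(L^m)$. Then $X_{t_m}$ and $Y^m_{t_m}$ are independent, and the two processes are driven by the same increments afterwards. Hence
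\[
\PP\big(|X_{t_*}-Y^m_{t_*}|\ge r_{k_0}\big)=q_m(\theta).
\]
The $\sigma$-fields $\mathscr G_m$ generated by the increments of $L$ after $t_m$ increase, and together they generate $\sigma(L)$. For bounded Borel $f$, the variables $f(X_{t_*})$ and $f(Y^m_{t_*})$ have the same conditional law given $\mathscr G_m$. By martingale convergence,
\[
\E|f(X_{t_*})-f(Y^m_{t_*})|\le2\,\E\big|f(X_{t_*})-\E[f(X_{t_*})\mid\mathscr G_m]\big|\to0 .
\]
Take $f(x)=\arctan x_i$ for $i=1,\dots,d$. Since the law of $Y^m_{t_*}$ does not depend on $m$, we get $X_{t_*}-Y^m_{t_*}\to0$ in probability. This contradicts the choice of $\theta$. So there is no strong solution, and pathwise uniqueness fails by the Yamada--Watanabe theorem.
\end{proof}

\end{document}
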